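\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in, footskip=1cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\card}{card}
\def\le{\leqslant} \def\ge{\geqslant}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\begin{document}
\title[Equidistribution by induction on the degree]{Equidistribution of polynomial sequences in
function fields: a proof by induction on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J71, 11T55}
\keywords{Equidistribution, function fields, van der Corput differencing}

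\begin{abstract}
Let $\mathbb F_q$ have characteristic $p$, and let $f(x)$ be a polynomial over $\mathbb F_q((1/t))$.
Suppose that, for some $k$ coprime to $p$, the coefficient of $x^k$ in $f$ is irrational, while the
monomials $x^{pk},x^{p^2k},\ldots$ are absent. We give a short and self-contained proof that the
values of $f$ are equidistributed modulo $\mathbb F_q[t]$ along every arithmetic progression in
$\mathbb F_q[t]$. Earlier proofs depend either on Vinogradov's mean value theorem and the large sieve,
or on the structure theory of Bergelson and Leibman. We show that van der Corput's classical induction
on the degree suffices, provided that the shifts are perfect $Q$-th powers for a large power $Q$ of $p$.
\end{abstract}

\maketitle

\section{Introduction}
Weyl \cite{Wey1916} proved that the values of a real polynomial at the positive integers are
equidistributed modulo $1$ as soon as some coefficient other than the constant term is irrational. The
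textbook proof, due to van der Corput \cite{vdC1931}, is an induction on the degree. If only the linear
coefficient is irrational, then one argues by periodicity. Otherwise, the differenced polynomials have
lower degree and still possess an irrational coefficient. The purpose of this paper is to show that the
same two steps establish the analogue of Weyl's theorem in function fields, however small the
characteristic may be.\par

We first fix some notation. Let $\mathbb F_q$ be a finite field of characteristic $p$, and put
$\mathbb K=\mathbb F_q(t)$ and $\mathbb K_\infty=\mathbb F_q((1/t))$. The elements of
$\mathbb K_\infty\setminus \mathbb K$ are called {\it irrational}. For
$\alpha=\sum_{i\le n}a_it^i\in \mathbb K_\infty$, write
\[
\ord \alpha=\sup \{ i:a_i\ne 0\},\quad \res \alpha=a_{-1}\quad \text{and}\quad
\{ \alpha\}=\sum_{i<0}a_it^i.
\]
The fractional parts $\{\alpha\}$ form a compact group $\mathbb T$. Its balls are the sets
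\[
\mathcal B(\beta,M)=\{ \xi\in \mathbb T:\ord (\xi-\beta)<-M\}\quad (\beta\in \mathbb T,\ M=0,1,2,\ldots),
\]
and $\mathcal B(\beta,M)$ has Haar measure $q^{-M}$. We denote by $\mathbb G_N$ the additive group of
the $q^N$ elements of $\mathbb F_q[t]$ of degree less than $N$, and by $\mathbb E_{u\in U}$ the
arithmetic mean over a non-empty finite set $U$. The following notion of equidistribution originates
with Carlitz \cite{Car1952}.

\begin{definition}\label{definition1.1}
A sequence $(a_u)_{u\in \mathbb F_q[t]}$ in $\mathbb K_\infty$ is {\it equidistributed in $\mathbb T$}
when, for all $\beta$ and $M$, the proportion of $u\in \mathbb G_N$ with
$\{a_u\}\in \mathcal B(\beta,M)$ tends to $q^{-M}$ as $N\rightarrow \infty$. It is {\it totally
equidistributed in $\mathbb T$} when the same is true of $(a_{mu+s})_{u\in \mathbb F_q[t]}$ for every
choice of $m,s\in \mathbb F_q[t]$ with $m\ne 0$.
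\end{definition}

Carlitz showed that Weyl's theorem carries over to polynomials of degree less than $p$, and also that
it fails for certain polynomials $\alpha x^p$ and $\alpha x^p+\beta x$ with irrational coefficients.
L\^e, Liu and Wooley \cite{LLW2025} treated many polynomials of larger degree, and proposed in
\cite[Conjecture 1.3]{LLW2025} a sharp condition on a single coefficient that should guarantee
equidistribution. Their conjecture was proved by Ackelsberg \cite{Ack2025}, and by Champagne, Ge, L\^e,
Liu and Wooley \cite{CGLLW2025}. We give a new proof of the strong form recorded in
\cite[Theorem 1.3]{CGLLW2025}, in which the refinement to total equidistribution goes back to
Ackelsberg and Bergelson \cite[Theorem 3.5]{AB2026}.

\begin{theorem}\label{theorem1.2}
Consider a polynomial
\[
f(x)=\alpha_0+\sum_{r\in \mathcal K}\alpha_rx^r\in \mathbb K_\infty[x],
\]
where $\mathcal K$ is a finite set of positive integers. Assume that $\mathcal K$ contains an integer
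$k$, coprime to $p$, such that $\alpha_k$ is irrational and none of $pk,p^2k,\ldots$ belongs to
$\mathcal K$. Then $(f(u))_{u\in \mathbb F_q[t]}$ is totally equidistributed in $\mathbb T$.
\end{theorem}

Both of the earlier proofs known to us are brief deductions from substantial theorems. In
\cite{CGLLW2025} (see also the thesis \cite{Cha2026}), the exponents divisible by $p$ are removed
without altering the relevant exponential sum, and the polynomial that remains is handled by
\cite[Proposition 5.2]{LLW2025}. That proposition rests on minor arc estimates derived from the large
sieve and a function field version of Vinogradov's mean value theorem, together with continued
fractions. Ackelsberg appeals instead to the theorem of Bergelson and Leibman
\cite[Theorem 0.3]{BL2016} (see \cite[Theorem 3.1]{AB2026} for its corrected statement). The proof of
the latter first describes the orbit closures of additive polynomials in $\mathbb T^c$ by means of
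so-called $\Phi$-subtori, and then applies van der Corput differencing in an induction on the
derivational degree. An account of this framework is given in \cite[\S2]{AB2026}.\par

Our argument uses none of these results, though it borrows an idea from each approach. That
differencing can succeed beyond the characteristic was shown by Bergelson and Leibman. The removal of
exponents divisible by $p$ is taken from \cite[Lemmata 2.3 and 3.2]{CGLLW2025}; the underlying map is a
form of the Cartier operator, and relatives of it occur in \cite{BL2016} and
\cite[Example 1.2]{LLW2025}. What we add is the observation recorded in Lemma \ref{lemma3.1}. Suppose
that one differences with a shift $w^Q$, where $Q$ is a large power of $p$, and then removes the
exponents divisible by $p$ afresh. The {\it linear} coefficient that results is a polynomial in $w$,
and the terms contributing to it have distinct degrees, so that an irrational term cannot be cancelled.
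With this in hand, one needs only Lagrange interpolation and Cauchy's inequality, and arithmetic
progressions call for no separate treatment. The proof is qualitative, and we make no claim to recover
the exponential sum estimate of \cite[Theorem 4.3]{CGLLW2025}.\par

In \S2 we supply proofs of three known elementary facts. The differencing lemma occupies \S3, and in
\S4 we carry out the induction and deduce Theorem \ref{theorem1.2}.

\section{Preliminaries}
Let $\tr:\mathbb F_q\rightarrow \mathbb F_p$ be the trace, and define an additive character of
$\mathbb K_\infty$ by
\[
e(\alpha)=\exp \bigl( 2\pi {\rm i}\tr (\res \alpha)/p\bigr) .
\]
If $\alpha=\sum a_it^i$ and $c\in \mathbb F_q$, then $\res (\alpha ct^j)=ca_{-j-1}$. Since the trace
does not vanish identically, the character $u\mapsto e(\alpha u)$ is trivial on $\mathbb G_M$ precisely
when $a_{-1}=\ldots =a_{-M}=0$. In particular,
\begin{equation}\label{2.1}
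e(\alpha u)=1\ \text{ for all $u\in \mathbb F_q[t]$}\quad \Longleftrightarrow \quad
\alpha\in \mathbb F_q[t].
\end{equation}
We also obtain the half of Carlitz's version of Weyl's criterion \cite[Theorem 4]{Car1952} that we need.

\begin{lemma}\label{lemma2.1}
Suppose that $\mathbb E_{u\in \mathbb G_N}e(ha_u)\rightarrow 0$ as $N\rightarrow \infty$, for each
non-zero $h\in \mathbb F_q[t]$. Then $(a_u)_{u\in \mathbb F_q[t]}$ is equidistributed in $\mathbb T$.
\end{lemma}

\begin{proof}
By orthogonality, the mean $\mathbb E_{h\in \mathbb G_M}e(h(a_u-\beta))$ is $1$ when
$\{a_u\}\in \mathcal B(\beta,M)$, and is $0$ otherwise. Average over $u\in \mathbb G_N$. The term $h=0$
contributes $q^{-M}$, and the other terms tend to $0$.
\end{proof}

The next lemma, in essence \cite[Lemma 2.3]{CGLLW2025}, allows one to extract $p$-th roots inside the
character $e(\cdot)$.

\begin{lemma}\label{lemma2.2}
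For each $\alpha\in \mathbb K_\infty$, there are elements
$\alpha^{(0)}=\alpha,\alpha^{(1)},\alpha^{(2)},\ldots$ of $\mathbb K_\infty$ such that
\[
e(\alpha u^{p^v})=e(\alpha^{(v)}u)\quad (u\in \mathbb F_q[t],\ v\ge 0).
\]
\end{lemma}

\begin{proof}
When $v\ge 1$, put $\alpha^{(v)}=\sum_{j\ge 0}b_jt^{-j-1}$, where $b_j$ is the $p^v$-th root of
$\res (\alpha t^{jp^v})$ in $\mathbb F_q$. For $u=\sum_jc_jt^j\in \mathbb F_q[t]$, we then have
\[
\res (\alpha u^{p^v})=\sum_j(b_jc_j)^{p^v}=\bigl( \res (\alpha^{(v)}u)\bigr)^{p^v},
\]
and it remains only to recall that the trace is invariant under Frobenius.
\end{proof}

We shall need no information whatever about $\alpha^{(v)}$ for $v\ge 1$ beyond its existence. Our last
preliminary is van der Corput's inequality, in the simple form that it takes when the shifts form a
group.

\begin{lemma}\label{lemma2.3}
Let $U\subset \mathbb F_q[t]$ be finite and non-empty, and let $H$ be a finite additive subgroup of
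$\mathbb F_q[t]$ with $U+H=U$. Then every function $F:U\rightarrow \mathbb C$ satisfies
\[
\bigl| \mathbb E_{u\in U}F(u)\bigr|^2\le
\mathbb E_{z\in H}\bigl| \mathbb E_{u\in U}F(u+z)\overline{F(u)}\bigr| .
\]
\end{lemma}

\begin{proof}
We have $\mathbb E_{u\in U}F(u)=\mathbb E_{u\in U}\mathbb E_{z\in H}F(u+z)$, and so Cauchy's inequality
gives
\[
\bigl| \mathbb E_{u\in U}F(u)\bigr|^2\le
\mathbb E_{z_1,z_2\in H}\,\mathbb E_{u\in U}F(u+z_1)\overline{F(u+z_2)}.
\]
Now replace $u$ by $u-z_2$, and note that $z=z_1-z_2$ takes each value in $H$ equally often.
\end{proof}

\section{Reduced polynomials}
We call a polynomial $g\in \mathbb K_\infty[x]$ {\it reduced} if it has the shape
\begin{equation}\label{3.1}
g(x)=\sum_{r\in \mathcal R}\beta_rx^r,
\end{equation}
where $\mathcal R$ is a finite set of positive integers not divisible by $p$. Differencing need not
preserve this property, but Lemma \ref{lemma2.2} restores it, and the question is whether an irrational
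coefficient survives. The case $p=2$ and $g(x)=\beta x^3$ shows what happens. With the shift $w^2$, one
finds that
\[
e\bigl( g(u+w^2)-g(u)\bigr) =e\bigl( \beta w^6+\beta w^4u+\beta (wu)^2\bigr)
=e(\beta w^6)\,e\bigl( (\beta w^4+\beta^{(1)}w)u\bigr) .
\]
Here $\beta$ and $\beta^{(1)}$ are attached to different powers of $w$. Hence, whatever $\beta^{(1)}$
may be, the irrationality of $\beta$ forces that of $\beta w^4+\beta^{(1)}w$ for all but finitely many
$w$. The general case is no harder.

\begin{lemma}\label{lemma3.1}
Let $g$ be a reduced polynomial \eqref{3.1} of degree $d$, in which $\beta_k$ is irrational for some
$k\in \mathcal R$ with $k\ge 2$. Let $Q$ be a power of $p$ with $Q\ge d$. Then for each
$w\in \mathbb F_q[t]$ there is a reduced polynomial $g_w$, of degree less than $d$, such that
\begin{equation}\label{3.2}
e\bigl( g(u+w^Q)-g(u)\bigr) =e(g(w^Q))\,e(g_w(u))\quad (u\in \mathbb F_q[t]).
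\end{equation}
Moreover, the coefficient of $x$ in $g_w(x)$ is irrational for all but finitely many $w$.
\end{lemma}

\begin{proof}
The binomial theorem gives
\[
g(u+w^Q)-g(u)=g(w^Q)+\sum_{r\in \mathcal R}\sum_{1\le j<r}\binom{r}{j}\beta_rw^{Q(r-j)}u^j.
\]
In each term write $j=p^vn$ with $p\nmid n$. Since $p^v<d\le Q$, we have $p^v\mid Q$, and hence
$w^{Q(r-j)}u^j$ is the $p^v$-th power of $w^{Q(r/p^v-n)}u^n\in \mathbb F_q[t]$. By Lemma
\ref{lemma2.2}, therefore,
\[
e\bigl( \beta_rw^{Q(r-j)}u^j\bigr) =e\bigl( \beta_r^{(v)}w^{Q(r/p^v-n)}u^n\bigr) .
\]
Raising this relation to the power $\binom{r}{j}$, and multiplying over $r$ and $j$, we obtain
\eqref{3.2} with
\[
g_w(x)=\sum_{r\in \mathcal R}\ \sum_{\substack{v\ge 0,\ n\ge 1\\ p\nmid n,\ p^vn<r}}
\binom{r}{p^vn}\beta_r^{(v)}w^{Q(r/p^v-n)}x^n.
\]
This polynomial is reduced, and its degree is less than $d$.\par

The coefficient of $x$ in $g_w(x)$ is $P(w)$, where
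\[
P(y)=\sum_{r\in \mathcal R}\sum_{\substack{v\ge 0\\ p^v<r}}\binom{r}{p^v}\beta_r^{(v)}y^{Q(r/p^v-1)}
\in \mathbb K_\infty[y].
\]
The pair $(r,v)=(k,0)$ occurs in this sum, since $k\ge 2$. No other pair satisfies $r/p^v=k$, since no
element of $\mathcal R$ is divisible by $p$. The coefficient of $y^{Q(k-1)}$ in $P(y)$ is thus exactly
$k\beta_k$, which is irrational because $p\nmid k$. If $P(w)$ were to lie in $\mathbb K$ for more than
$\deg P$ elements $w\in \mathbb F_q[t]$, then Lagrange interpolation would place every coefficient of
$P$ in $\mathbb K$. Hence $P(w)$ is irrational with at most $\deg P$ exceptions, and the lemma follows.
\end{proof}

\section{Equidistribution in $\mathbb T$}
We can now follow van der Corput. Fix $m,s\in \mathbb F_q[t]$ with $m\ne 0$, and write
\[
U_N=m\mathbb G_N+s\quad \text{and}\quad S_N(g)=\mathbb E_{u\in U_N}e(g(u)).
\]
Observe that if $z$ is any fixed multiple of $m$, then $U_N+z=U_N$ for all large $N$.

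\begin{theorem}\label{theorem4.1}
If $g$ is a reduced polynomial with an irrational coefficient, then $S_N(g)\rightarrow 0$ as
$N\rightarrow \infty$.
\end{theorem}

\begin{proof}
Write $g$ in the form \eqref{3.1}. We proceed by induction on its degree $d$.\par

Suppose first that $\beta_1$ is the only irrational coefficient, as is necessarily the case when $d=1$.
Choose a non-zero multiple $D$ of $m$ such that $D\beta_r\in \mathbb F_q[t]$ for all
$r\in \mathcal R\setminus \{1\}$. Since $D\beta_1\not\in \mathbb F_q[t]$, it follows from \eqref{2.1}
that $e(\beta_1z)\ne 1$ for some multiple $z$ of $D$. But $D$ divides $(u+z)^r-u^r$, whence
$e(g(u+z))=e(\beta_1z)e(g(u))$ for every $u\in \mathbb F_q[t]$. For large $N$ we therefore have
\begin{equation}\label{4.1}
S_N(g)=e(\beta_1z)S_N(g),
\end{equation}
so that $S_N(g)=0$.\par

Otherwise, some $\beta_k$ with $k\ge 2$ is irrational, and we take $Q$ and $g_w$ as in Lemma
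\ref{lemma3.1}. The inductive hypothesis shows that $S_N(g_w)\rightarrow 0$ for all $w$ outside a finite
set $\mathcal W\subset \mathbb F_q[t]$. Given a positive integer $M$, put
\[
H=\{ w^Q:w\in m\mathbb G_M\} .
\]
The map $w\mapsto w^Q$ is additive and injective, so $H$ is a group of order $q^M$. Its elements are
multiples of $m$, and thus $U_N+H=U_N$ for large $N$. For such $N$, Lemma \ref{lemma2.3} and
\eqref{3.2} yield
\begin{equation}\label{4.2}
|S_N(g)|^2\le q^{-M}\sum_{w\in m\mathbb G_M}|S_N(g_w)|.
\end{equation}
On using the trivial bound $|S_N(g_w)|\le 1$ for $w\in \mathcal W$, we deduce that
\[
\limsup_{N\rightarrow \infty}|S_N(g)|^2\le q^{-M}\card (\mathcal W).
\]
Since $\mathcal W$ does not depend on $M$, we complete the induction by letting $M\rightarrow \infty$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.2}]
Let $h\in \mathbb F_q[t]$ be non-zero. Applying Lemma \ref{lemma2.2} to each term of $hf$, we see that
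$e(hf(u))=e(h\alpha_0)e(g(u))$ for all $u\in \mathbb F_q[t]$, where $g$ is the reduced polynomial
\begin{equation}\label{4.3}
g(x)=\sum_{\substack{n\ge 1\\ p\nmid n}}\Biggl( \sum_{\substack{v\ge 0\\ p^vn\in \mathcal K}}
(h\alpha_{p^vn})^{(v)}\Biggr) x^n.
\end{equation}
By hypothesis, only the term $v=0$ is present when $n=k$. The coefficient of $x^k$ is therefore
$h\alpha_k$, which is irrational, and Theorem \ref{theorem4.1} gives
\[
\mathbb E_{u\in \mathbb G_N}e(hf(mu+s))=e(h\alpha_0)S_N(g)\rightarrow 0.
\]
Lemma \ref{lemma2.1} now shows that $(f(mu+s))_{u\in \mathbb F_q[t]}$ is equidistributed in
$\mathbb T$. As $m\ne 0$ and $s$ were arbitrary, the theorem follows.
\end{proof}

We close by noting that two known strengthenings of Theorem \ref{theorem1.2} come at no further cost.
First, the hypothesis on $f$ served only to ensure that the polynomial \eqref{4.3} has an irrational
coefficient for each $h\ne 0$. Its coefficient of $x^n$ defines the same character of $\mathbb F_q[t]$
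as the quantity denoted by $\tau(hA_n)$ in \cite{CGLLW2025}, and by \eqref{2.1} the two differ by an
element of $\mathbb F_q[t]$. We have consequently also proved the more general criterion
\cite[Theorem 4.2]{CGLLW2025}.\par

Secondly, one may take $U_N=m\Phi_N+s$ for any F{\o}lner sequence $(\Phi_N)$ in $\mathbb F_q[t]$.
Translation by a fixed multiple of $m$ then alters the mean over $U_N$ of a bounded function by $o(1)$.
Thus \eqref{4.1} and \eqref{4.2} acquire error terms tending to $0$ as $N\rightarrow \infty$, for fixed
$z$ and $M$, and the argument is otherwise unchanged. This recovers the well-distribution established
in \cite[Theorem 1.2]{Ack2025}, along every arithmetic progression.

\end{document}
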